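\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Multivariate Hankel multipliers]{Necessary and sufficient conditions\\ for multivariate Hankel multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be the Hankel transform on $(0,\infty)^d$ with the measure $\prod_k x_k^{2\alpha_k}dx_k$. For $\alpha_k>0$ we characterize the functions $m$ for which $f\mapsto\HH(m\HH f)$ is bounded on the Hardy space $H^1$, and those for which it is bounded on $L^p$, $1<p<\min_k(2\alpha_k+1)/(\alpha_k+1)$. There is one condition for each subset of the variables. For all $\alpha_k>-1/2$ we also determine exactly which Sobolev orders give a H\"ormander-type theorem on $L^p$, $1<p<\infty$, on $H^1$, or of weak type $(1,1)$.
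\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Fix $\alpha_1,\dots,\alpha_d>-1/2$, and give $X=(0,\infty)^d$ the Euclidean distance and the doubling measure $d\nu(x)=\prod_kx_k^{2\alpha_k}dx_k$. Put $Q_k=2\alpha_k+1$ and $Q=\sum_kQ_k$. The Hankel transform
$$\HH f(x)=\int_Xf(\la)E_x(\la)\,d\nu(\la),\qquad E_x(\la)=\prod_{k=1}^d(x_k\la_k)^{1/2-\alpha_k}J_{\alpha_k-1/2}(x_k\la_k),$$
is a unitary involution of $L^2(X)$. It turns $L_k=-\partial_k^2-2\alpha_kx_k^{-1}\partial_k$ into multiplication by $\la_k^2$. We write $L=\sum_kL_k$ and, for bounded $m$,
$$\TT_mf=\HH(m\HH f).$$
By $H^1=H^1(X)$ we mean the atomic Hardy space of Coifman and Weiss \cite{CW}. All operator norms are computed on functions from $L^2(X)$. Throughout, $p$ and $r$ are related by
$$1/r=|1/p-1/2|.$$

Let $\eta\in C_c^\infty(\R^d\setminus\{0\})$ be radial and non-zero. For a bounded function $n$ on $\R^d$ set
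\begin{equation}\label{horm}
m(\la)=n(\la_1^2,\dots,\la_d^2),\qquad M_\beta(n)=\sup_{t>0}\|\eta\,n(t\cdot)\|_{W_2^\beta(\R^d)}.
\end{equation}
Another choice of $\eta$ gives an equivalent quantity. Dziuba\'nski, Preisner and Wr\'obel \cite{DPW} proved that if all $\alpha_k\ge1/2$ and $M_\beta(n)<\infty$ for some $\beta>Q/2$, then $\TT_m$ is of weak type $(1,1)$ and is bounded on $H^1$ and on $L^p$, $1<p<\infty$. Our main aim is to replace this sufficient condition by conditions which are also necessary.

Let $D=\{1,\dots,d\}$. For $S\subset D$ put $S'=D\setminus S$ and write $x=(x_S,x')\in X_S\times X_{S'}$. The measure on each factor is again called $\nu$, the space $X_\emptyset$ is a point of mass one, and $\HH_S$ is the transform in the variables from $S$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\phi=\chi-\chi(2\cdot)$. Define
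$$\phi_S(\la)=\prod_{k\in S}\phi(\la_k),\quad \chi_S(\la)=\prod_{k\in S}\chi(\la_k),\quad \psi_S(\la)=\chi_S(\la)\big(1-\chi_D(2\la)\big).$$
For a bounded continuous function $a$ on $X$ which vanishes for large $|\la_S|$, let
\begin{equation}\label{Snorm}
\|a\|_{S,p}=\sup\Big\|\Big(\sum_l\big|c_l\,\HH_S[a(\cdot,\xi_l)]\big|^2\Big)^{1/2}\Big\|_{L^p(X_S)}.
\end{equation}
The supremum is over finite families of points $\xi_l\in X_{S'}$ and numbers $c_l$ with $\sum|c_l|^2\le1$. In particular $\|a\|_{\emptyset,p}=\|a\|_\infty$ and $\|a\|_{D,p}=\|\HH a\|_p$. For $t\in X$ we write $t\la=(t_1\la_1,\dots,t_d\la_d)$. Finally, put
$$p_\alpha=\min_k\frac{2Q_k}{Q_k+1},\qquad \beta(p)=\sum_{k=1}^d\max\Big(\frac12,\frac{Q_k}r\Big).$$
We can now state our results.

\begin{thm}\label{thmL}
Let all $\alpha_k>0$ and $1<p<p_\alpha$. For every bounded continuous function $m$ on $X$,
\begin{equation}\label{charL}
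\|\TT_m\|_{L^p\to L^p}\approx\max_{S\subset D}\ \sup_{t\in X}\|\phi_S\,m(t\cdot)\|_{S,p}.
\end{equation}
\end{thm}

\begin{thm}\label{thmH}
Let all $\alpha_k>0$. For every bounded continuous function $m$ on $X$,
\begin{equation}\label{charH}
\|\TT_m\|_{H^1\to H^1}\approx\|\TT_m\|_{H^1\to L^1}\approx\max_{S\subset D}\ \sup_{t\in(0,\infty)}\|\psi_S\,m(t\cdot)\|_{S,1}.
\end{equation}
\end{thm}

Continuity is no restriction here. If $\TT_m$ is bounded in either sense, then $\HH(\zeta m)\in L^p$ for $\zeta\in C_c^\infty(X)$, with $p=1$ in the second case. Locally uniformly in $\la$ we have $|E_\la(x)|\lesssim\prod_k(1+x_k)^{-\alpha_k}\in L^{p'}$. Hence $m$ agrees almost everywhere with a continuous function.

The same methods give the exact form of the theorem of \cite{DPW} for all parameters.

\begin{thm}\label{thmS}
Let all $\alpha_k>-1/2$, and let $m$ and $n$ be related by \eqref{horm}.

{\rm(i)} For $1<p<\infty$, the estimate $\|\TT_m\|_{L^p\to L^p}\le CM_\beta(n)$ holds for all $n$ if and only if $\beta>\beta(p)$.

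{\rm(ii)} Each of the estimates $\|\TT_m\|_{L^1\to L^{1,\infty}}\le CM_\beta(n)$ and $\|\TT_m\|_{H^1\to H^1}\le CM_\beta(n)$ holds for all $n$ if and only if $\beta>\beta(1)=\frac12\sum_k\max(1,Q_k)$.
\end{thm}

Theorems \ref{thmL} and \ref{thmH} allow us to reach the critical order in the Besov scale.

\begin{cor}\label{corB}
Let all $\alpha_k>0$ and $1\le p<p_\alpha$, so that $\beta(p)=Q/r$. The norm of $\TT_m$ on $L^p$ (on $H^1$ if $p=1$) is at most $C\sup_{t>0}\|\eta\,n(t\cdot)\|_{B^{Q/r}_{2,p}(\R^d)}$. This fails for $B^{Q/r}_{2,q}$ with $q>p$. For $p=1$ it also fails for the weak type $(1,1)$ norm.
\end{cor}

\begin{remark}\label{rem}
{\rm(a)} If $d\ge2$, then \eqref{charL} becomes false when only $S=\emptyset$ and $S=D$ are kept.

{\rm(b)} Let all $\alpha_k>-1/2$ and $1<p<2$. If $p\ge p_\alpha$, and in particular if some $\alpha_k\le0$, then \eqref{charL} is false.
\end{remark}

We do not characterize the multipliers of $L^p$ for $p_\alpha\le p<2$, nor those of weak type $(1,1)$.

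For $d=1$, Theorem \ref{thmL} and the Besov estimate for $p>1$ are due to Garrig\'os and Seeger \cite{GS}, whose condition is the one with $S=D$. Remark \ref{rem}(a) shows that the direct analogue of their theorem fails in several variables. The closest multivariate result is Kim's Marcinkiewicz-type theorem \cite[Theorem 3.1]{K}. It assumes $\alpha_k>0$ and more than $\max(1/2,Q_k/r)$ derivatives in the $k$-th variable, and for such $\alpha$ the sufficiency in Theorem \ref{thmS}(i) can be deduced from it. For $\alpha_k\ge0$, sufficient conditions of order greater than $Q/2$, imposed on $m$ itself, follow from theorems on the Dunkl transform. See \cite{ABDH} for $H^1$, and \cite{CLWW} for weak type $(1,1)$ and arbitrary reflection groups. Kania and Preisner \cite{KP} proved the sufficiency in Theorem \ref{thmS}(ii) for functions of $L$. For $d=1$ they showed that $\beta\ge\beta(1)$ is necessary, and left the case of equality open.

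Our pointwise kernel bounds are variants of those in \cite[Section 3]{GS}, and Proposition \ref{proCZ} follows the scheme of \cite{DPW}. The quantity \eqref{Snorm} is an $R$-bound, and its necessity is modelled on a theorem of Cl\'ement and Pr\"uss \cite{CP} on operator-valued Fourier multipliers. To prove sufficiency on $L^p$ we write each Littlewood--Paley piece of $f$ as a product of a slowly varying function in $L^r$ and a function in $L^2$, in the spirit of the factorization of tent spaces \cite{CV}. We then commute the first factor through the operator, one variable at a time. This produces $2^d$ terms, and the term indexed by $S$ is controlled by the condition indexed by $S$.

\section{Auxiliary estimates}

In this section $\alpha_k>-1/2$. We write $\jb x^\sigma=\prod_k(1+|x_k|)^{\sigma_k}$, where a scalar exponent is used in every coordinate. The measure $d\mu=\jb x^{-2\alpha}d\nu$ gives mass $\approx1$ to every unit cube in $X$. The Euclidean Fourier transform is denoted by $\FF$. We fix $\tilde\phi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$.

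For a rapidly decreasing $a$, the operator $\TT_a$ has the kernel $K_a(x,y)=\int aE_xE_y\,d\nu$. For any kernel $K$ and $j\in\Z^d$ we put $2^j=(2^{j_1},\dots,2^{j_d})$ and
$$K^{[j]}(x,y)=2^{\sum_kj_kQ_k}K(2^jx,2^jy),\qquad\text{so that}\qquad K_{a(2^{-j}\cdot)}=K_a^{[j]}.$$
The kernel $T_t(x,y)$ of $e^{-tL}$ is positive, symmetric, and has integral one. By \cite[Section 4]{DPW},
\begin{equation}\label{heat}
T_t(x,y)+\sqrt t\,|\nabla_yT_t(x,y)|\lesssim\nu(B(x,\sqrt t))^{-1}e^{-c|x-y|^2/t}.
\end{equation}
We denote by $\MM$ the maximal operator over rectangles with respect to $\nu$. It is bounded on $L^q$ for $q>1$.

We begin with $d=1$. First,
\begin{equation}\label{vol}
\int_X\jb{x-y}^{-s}d\nu(x)\lesssim\jb y^{2\alpha},\qquad s>\max(1,Q).
\end{equation}
For $\alpha\ge0$ this follows from $\jb x\le\jb y\jb{x-y}$. For $\alpha<0$ one splits the integral at $x=y/2$. Next, let
$$\Omega(x,y,z)=\Omega_N(x,y,z)=\sum_\pm\big\langle z-|x\pm y|\big\rangle^{-N},$$
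where $N$ is large and may change from line to line. The integral of $\Omega$ in any one variable, against $\mu$ or Lebesgue measure, is bounded uniformly in the other two. Moreover,
\begin{equation}\label{trade}
\jb{x-y}^s\,\Omega_{N+s}(x,y,z)\le\jb z^s\,\Omega_N(x,y,z),\qquad s\ge0.
\end{equation}

\begin{lem}\label{lemE}
Let $d=1$, $\zeta\in C_c^\infty(0,\infty)$ and $\sigma\ge0$. For every $N$ and all $x,y,z\ge0$,
\begin{gather}
|\FF(\zeta E_x)(u)|\lesssim\jb x^{-\alpha}\jb{|u|-x}^{-N},\label{one}\\
\Big|\int\zeta E_xE_yE_z\,d\nu\Big|\lesssim(\jb x\jb y\jb z)^{-\alpha}\,\Omega(x,y,z),\label{three}\\
\|K_{\zeta a}(\cdot,y)\jb{\cdot-y}^\sigma\|_2\lesssim\jb y^{-\alpha}\|a\|_{W_2^\sigma}.\label{planch}
\end{gather}
\end{lem}

\begin{proof}
For $x\le1$ the functions $\zeta E_x$ form a bounded set in $C_c^\infty$. For $x\ge1$ the asymptotics of Bessel functions give $\zeta E_x=x^{-\alpha}\sum_\pm e^{\pm ix\la}\zeta_x^\pm(\la)$, with $\zeta_x^\pm$ in a bounded set of $C_c^\infty$. Integration by parts now yields \eqref{one}, \eqref{three} and
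$$|\FF(\la^{2\alpha}\zeta E_xE_y)(u)|\lesssim(\jb x\jb y)^{-\alpha}\,\Omega(x,y,|u|).$$
By Parseval's formula, \eqref{trade} and the Schwarz inequality,
$$|K_{\zeta a}(x,y)|^2\jb{x-y}^{2\sigma}\lesssim(\jb x\jb y)^{-2\alpha}\int_\R|\FF a(u)|^2\jb u^{2\sigma}\Omega(x,y,|u|)\,du.$$
Integration in $x$ gives \eqref{planch}.
\end{proof}

\begin{lem}\label{lemW}
Let $d=1$, $\sigma>1/2$, $\|b\|_{W_2^\sigma(\R)}\le1$ and $a(\la)=b(c\la^2)$, where $0<c\lesssim1$. The following estimates are uniform in $b$ and $c$.

{\rm(i)} $\|\jb\cdot^\sigma\HH(\phi a)\|_2\lesssim1$.

{\rm(ii)} If $\sigma>Q/2$, then $\sup_y\|K_{\chi a}(\cdot,y)\jb{\cdot-y}^\gamma\|_1\lesssim1$ for some $\gamma>0$.

{\rm(iii)} If $\alpha>0$ and $\sigma$ is close enough to $Q/2$, then $\|\jb\cdot^\sigma\HH(\chi a)\|_2\lesssim1$.
\end{lem}

\begin{proof}
Let $0<\e<\min(1,\sigma-1/2)$ and $0<s\lesssim1$. Split $b=b_1+b_2$, where $\FF b_1$ is the restriction of $\FF b$ to $|u|\le1/s$. Every derivative of $b_1(s\cdot)$ of positive order is $O(s^\e)$, and $\|b_2(s\cdot)\|_{W_2^\sigma}\lesssim s^{\sigma-1/2}$. Since $\la\mapsto\la^2$ is a diffeomorphism of $(0,\infty)$, it follows that
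$$\|\phi(\la)(b(s\la^2)-b(0))\|_{W_2^\sigma}\lesssim s^\e.$$
As $E_0$ is a positive constant, (i) follows from \eqref{planch} with $y=0$.

Using $\sum_i\phi(2^{-i}\la)=1$, we also obtain
$$\chi(\la)a(\la)=b(0)e^{-\la^2}+\sum_{i\in\Z}a_i(2^{-i}\la),\qquad\operatorname{supp}a_i\subset[1/2,2].$$
Here $\|a_i\|_{W_2^\sigma}\lesssim2^{i\e}$ for $i\le0$, and these norms decay faster than exponentially as $i\to+\infty$. The Gaussian term is handled by \eqref{heat}. By \eqref{planch}, \eqref{vol} and the Schwarz inequality, $\|K_{a_i}(\cdot,y)\jb{\cdot-y}^\gamma\|_1\lesssim\|a_i\|_{W_2^\sigma}$ when $2(\sigma-\gamma)>\max(1,Q)$. The dilation by $2^{-i}$ costs a factor $\max(1,2^{-i\gamma})$, so (ii) holds for small $\gamma<\e$. In (iii) the dilation costs $2^{iQ/2}\max(1,2^{-i\sigma})$, and the series converges for $\sigma<Q/2+\e$.
\end{proof}

We return to general $d$. The space $W_2^{|\sigma|}(\R^d)$, where $|\sigma|=\sum\sigma_k$, embeds in the Hilbert tensor product of the spaces $W_2^{\sigma_k}(\R)$. A tensor product of bounded operators between Hilbert spaces is bounded. The same is true for operators $A_1,A_2$ from Hilbert spaces into $L^1$ spaces. Indeed, for orthonormal $e_l$, Khintchine's inequality gives
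$$\Big\|\sum_lA_1b_l\otimes A_2e_l\Big\|_1\le\|A_2\|\,\Big\|\Big(\sum_l|A_1b_l|^2\Big)^{1/2}\Big\|_1\lesssim\|A_1\|\|A_2\|\Big(\sum_l\|b_l\|^2\Big)^{1/2}.$$

\begin{pro}\label{proCZ}
If $\beta>\beta(1)$, then the norms of $\TT_m$ from $L^1$ to $L^{1,\infty}$, from $H^1$ to $L^1$, and on $L^q$, $1<q<\infty$, are $\lesssim M_\beta(n)$.
\end{pro}

\begin{proof}
Let $M_\beta(n)=1$. Write $n=\sum_{i\in\Z}n_i(4^{-i}\cdot)$, where $n_i$ is supported in $1/16\le|u|\le1$ and $\|n_i\|_{W_2^\beta}\lesssim1$. Put $a_i(\la)=n_i(\la_1^2,\dots,\la_d^2)$, so that $a_i=\chi_Da_i$. Choose $\sigma_k>\max(1,Q_k)/2$ with $|\sigma|=\beta$. The tensor product of the estimates in Lemma \ref{lemW}(ii) gives
$$\int|K_{a_i}(x,y)|(1+|x-y|)^\gamma d\nu(x)\lesssim1.$$
The same holds for $e^{|\la|^2}a_i$. Hence, by \eqref{heat},
$$\|K_{a_i}(\cdot,y)-K_{a_i}(\cdot,z)\|_1\lesssim\|T_1(\cdot,y)-T_1(\cdot,z)\|_1\lesssim|y-z|.$$
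Therefore the kernels $K_i=K_{a_i(2^{-i}\cdot)}$ satisfy
$$\sum_i\int_{|x-y|>2|y-z|}|K_i(x,y)-K_i(x,z)|\,d\nu(x)\lesssim\sum_i\min\big(2^i|y-z|,(2^i|y-z|)^{-\gamma}\big)\lesssim1.$$
The partial sums of $m=\sum a_i(2^{-i}\cdot)$ are uniformly bounded, because $\beta>d/2$. Calder\'on--Zygmund theory \cite{CW} applies to the corresponding operators, and these converge strongly to $\TT_m$ on $L^2$.
\end{proof}

For $\zeta\in C_c^\infty(0,\infty)$ and $j\in\Z^d$ let $\Delta_j^\zeta=\prod_k\zeta(2^{-j_k}\sqrt{L_k})$. We abbreviate $\Delta_j=\Delta_j^\phi$ and $\tilde\Delta_j=\Delta_j^{\tilde\phi}$. Apply Proposition \ref{proCZ} in each variable to $\sum_i\pm\zeta(2^{-i}\la_k)$. Khintchine's inequality and duality then give, for $1<q<\infty$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|\Delta_j^\zeta f|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad
\Big\|\sum_j\Delta_j^\zeta f_j\Big\|_q\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_q.
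\end{equation}
Also $f=\sum_j\Delta_jf$ in $L^q$, since the sums over cubes are uniformly bounded on all these spaces and converge in $L^2$.

\begin{lem}\label{lemH}
For every bounded $m$ we have $\|\TT_m\|_{H^1\to H^1}\approx\|\TT_m\|_{H^1\to L^1}$.
\end{lem}

\begin{proof}
We use the known equivalence
$$\|g\|_{H^1}\approx\Big\|\Big(\sum_{i\in\Z}|\phi(2^{-i}\sqrt L)g|^2\Big)^{1/2}\Big\|_1,\qquad g\in L^2(X).$$
It holds for the Hardy space associated with any nonnegative self-adjoint operator with Gaussian heat kernel bounds \cite{BBD}. For $L$ that space is $H^1(X)$, by the maximal characterizations in \cite{SY} and \cite[Section 4]{DPW}. Thus $\|g\|_{H^1}\lesssim\sup_A\|Ag\|_1$, where $A$ runs over the finite sums $\sum\pm\phi(2^{-i}\sqrt L)$. Proposition \ref{proCZ} applies uniformly to products of two such sums, so the operators $A$ are uniformly bounded on $H^1$. Hence
$$\|\TT_mf\|_{H^1}\lesssim\sup_A\|\TT_mAf\|_1\lesssim\|\TT_m\|_{H^1\to L^1}\|f\|_{H^1}.$$
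The converse inequality is trivial.
\end{proof}

The last two lemmas concern \eqref{Snorm}. In both, $1\le p<2$, the function $a$ is as in that definition, and $\kappa_\xi=\HH_S[a(\cdot,\xi)]$. The first is Maurey's factorization theorem \cite[Th\'eor\`eme 2]{M}, applied to the family $\{\kappa_\xi\}$.

\begin{lem}\label{lemM}
If $\|a\|_{S,p}<A$, then there is a function $v>0$ on $X_S$ such that $\|v\|_r\le1$ and $\|\kappa_\xi/v\|_2\le A$ for every $\xi\in X_{S'}$.
\end{lem}

Conversely, the existence of such a $v$ implies $\|a\|_{S,p}\le A$, by H\"older's inequality.

\begin{lem}\label{lemN}
Let $I_R=[R,2R]^{S'}$. Suppose that
$$\|\HH(a\,\HH_{S'}F)\|_p\le A\,\nu(I_R)^{1/r}\|F\|_2$$
for all integers $R\ge1$ and all $F\in L^2(X_{S'})$ supported in $I_R$. Then $\|a\|_{S,p}\lesssim A$.
\end{lem}

\begin{proof}
Fix a non-zero $\zeta\in C_c^\infty((1,2)^{S'})$ and put
$$e_\xi(x')=C_R\,\zeta(x'/R)\prod_{k\in S'}x_k^{-\alpha_k}e^{i\xi_kx_k},$$
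with $C_R$ chosen so that $\|e_\xi\|_2=1$. Then $|e_\xi|=|e_0|$ and $\|e_0\|_p\approx\nu(I_R)^{1/r}$. From
$$L_k(x_k^{-\alpha_k}g)=x_k^{-\alpha_k}\big(-\partial_k^2g+\alpha_k(\alpha_k-1)x_k^{-2}g\big)$$
we get $\|(L_k-\xi_k^2)e_\xi\|_2=O(1/R)$. So the probability measures $|\HH_{S'}e_\xi|^2d\nu$ concentrate at $\xi$. The map $\xi\mapsto a(\cdot,\xi)\in L^2(X_S)$ is bounded and continuous, and hence Plancherel's theorem gives
\begin{equation}\label{packet}
\|\HH(a\,\HH_{S'}e_\xi)-\kappa_\xi\otimes e_\xi\|_2\to0,\qquad R\to\infty.
\end{equation}
Take $F=\sum_l\pm c_le_{\xi_l}$ and a bounded set $B\subset X_S$. By the hypothesis, \eqref{packet} and H\"older's inequality,
$$\Big\|\sum_l\pm c_l\,\kappa_{\xi_l}\otimes e_{\xi_l}\Big\|_{L^p(B\times I_R)}\le\nu(I_R)^{1/r}\big(A\|F\|_2+o(1)\big).$$
Now average over the signs. The mean of $\|F\|_2$ is at most $1$. The mean of the left side is $\gtrsim\|(\sum|c_l\kappa_{\xi_l}|^2)^{1/2}\|_{L^p(B)}\|e_0\|_p$, by Khintchine's inequality. Let $R\to\infty$, and then let $B$ increase to $X_S$.
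\end{proof}

\section{Proof of Theorem \ref{thmL}}

The norm of $\TT_{m(t\cdot)}$ on $L^p$ does not depend on $t\in X$. Apply this operator to $\HH_S\phi_S\otimes F$, with $F$ supported in $I_R$. Since $\|F\|_p\le\nu(I_R)^{1/r}\|F\|_2$, Lemma \ref{lemN} gives the inequality $\gtrsim$ in \eqref{charL}.

For $1<p<2$, the condition $p<p_\alpha$ means that $Q_k>r/2$ for every $k$. So the converse inequality follows from Lemma \ref{lemM} and case (A) of the next proposition. Case (B) is needed for Theorem \ref{thmS}.

\begin{pro}\label{proL}
Let all $\alpha_k>-1/2$, let $1<p<2$, and let $m$ be bounded and continuous. Suppose that for each $S\subset D$ and $j\in\Z^S$ there is a function $v=v_{S,j}>0$ on $X_S$ with
\begin{equation}\label{hyp}
\big\|v^{-1}\HH_S[\phi_S\,m(2^j\cdot,\xi)]\big\|_{L^2(X_S)}\le1,\qquad\xi\in X_{S'}.
\end{equation}
Assume that one of the following holds:

{\rm(A)} $Q_k>r/2$ for all $k$, and $\|v_{S,j}\|_r\le1$ for all $S,j$;

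{\rm(B)} $v_{S,j}(z)=\prod_{k\in S}\jb{z_k}^{-\sigma_k}$, with fixed $\sigma_k>\max(1/2,Q_k/r)$.

\noindent Then $\|\TT_m\|_{L^p\to L^p}\lesssim1$.
\end{pro}

We need two lemmas. In one variable let $\rho(x,y)=\min(\jb{x-y},\jb y)$. Given $\e>0$, call a kernel $\pi\ge0$ on $(0,\infty)^2$ \emph{admissible} if
\begin{equation}\label{adm}
\sup_x\int\pi(x,y)\jb{x-y}^\e d\nu(y)\le1,\qquad\sup_y\int\pi(x,y)\rho(x,y)^\e d\nu(x)\le1.
\end{equation}
A nonnegative kernel on $X_S\times X_S$ is admissible if it is dominated by an average of tensor products of such kernels. Define the mixed differences
$$\delta_Sh(x,y)=\sum_{V\subset S}(-1)^{|S\setminus V|}h(y_V,x_{V'}).$$
They depend only on $x$ and $y_S$, and by inclusion--exclusion
\begin{equation}\label{expand}
h(y)=\sum_{S\subset D}\delta_Sh(x,y).
\end{equation}
We use the same notation for functions on $X_S$. Let $P_j=\prod_k\exp(-4^{-j_k}L_k)$.

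\begin{lem}\label{lemD}
Let $2<r<\infty$, and let the kernels $\pi_j$, $j\in\Z^S$, be admissible with the same $\e$. Then for $h\in L^r(X_S)$,
$$\sum_{j\in\Z^S}\iint|\delta_SP_jh(x,y)|^r\,\pi_j^{[j]}(x,y)\,d\nu(x)d\nu(y)\lesssim\|h\|_r^r.$$
\end{lem}

\begin{proof}
First consider one variable and one admissible $\pi$. Write $L^r(\pi)$ for $L^r(\pi\,d\nu\,d\nu)$. By \eqref{adm}, the map $\delta g(x,y)=g(y)-g(x)$ has norm at most $2$ from $L^r$ to $L^r(\pi)$. Let $\Lambda\ge1$, $\|g_0\|_r=1$ and $g=\exp(-\Lambda^4L)g_0$. We claim that
\begin{equation}\label{gain}
\|\delta g\|_{L^r(\pi)}^r\lesssim\Lambda^{-r}+\Lambda^{-\e}+\Lambda^{-Q}.
\end{equation}
Where $|x-y|\le\Lambda$, \eqref{heat} gives $|\delta g(x,y)|\lesssim\Lambda^{-1}\MM g_0(x)$. This region contributes $O(\Lambda^{-r})$. Where $|x-y|>\Lambda$, we treat $|g(x)|^r$ and $|g(y)|^r$ separately. The former contributes at most $\Lambda^{-\e}$, by the first condition in \eqref{adm}. So does the latter on the set $y>\Lambda$, by the second condition. What remains is at most $\int_0^\Lambda|g|^rd\nu$. This is $O(\Lambda^{-Q})$, because $|g(y)|^r\lesssim\Lambda^{-2Q}$ for $y\le\Lambda$, by \eqref{heat} and Jensen's inequality. Thus \eqref{gain} holds.

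For $i\le0$ write $P_0\tilde\Delta_i=P_iP_0\Delta_i^\zeta$, with $\zeta=e^{\la^2}\tilde\phi$, and use \eqref{gain} with $\Lambda=2^{-i/2}$. For $i>0$, Proposition \ref{proCZ} gives $\|P_0\tilde\Delta_i\|_{L^r\to L^r}\lesssim2^{-i}$. After a dilation we find $\gamma>0$ such that
$$\|\delta P_j\tilde\Delta_i\|_{L^r\to L^r(\pi^{[j]})}\lesssim2^{-\gamma|i-j|},\qquad i,j\in\Z.$$
By Fubini's theorem these bounds multiply for tensor products, and their $r$-th powers can be averaged. Since $h=\sum_i\tilde\Delta_i\Delta_ih$, we obtain on $X_S$
$$\|\delta_SP_jh\|_{L^r(\pi_j^{[j]})}\lesssim\sum_{i\in\Z^S}2^{-\gamma|i-j|}\|\Delta_ih\|_r.$$
Finally $\sum_i\|\Delta_ih\|_r^r\lesssim\|h\|_r^r$, by \eqref{LP} and $r>2$. Young's inequality on $\Z^S$ ends the proof.
\end{proof}

\begin{lem}\label{lemK}
Under the assumptions of Proposition \ref{proL}, fix $S$ and $j\in\Z^S$. Let $K_\xi$ be the kernel on $X_S$ of the multiplier $\phi_S\,m(2^j\cdot,\xi)$. There are a kernel $\omega>0$ and an admissible kernel $\pi$ such that, for all $x,y,\xi$ and $g$,
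\begin{gather}
\int|K_\xi(x,y)|^2\,\omega(x,y)^{-1}d\nu(x)\lesssim1,\label{K1}\\
\Big(\int|g(y)|^2\omega(x,y)\,d\nu(y)\Big)^{r/2}\lesssim\int|g(y)|^r\pi(x,y)\,d\nu(y).\label{K2}
\end{gather}
The constants and $\e$ do not depend on $j$.
\end{lem}

\begin{proof}
On $X_S$, let $\Omega$ and $\rho$ be the products of their one-dimensional versions. Put $\kappa_\xi=\HH_S[\phi_S\,m(2^j\cdot,\xi)]$. Plancherel's theorem and \eqref{three}, with $\zeta=\tilde\phi$, give
$$|K_\xi(x,y)|\lesssim\jb x^{-\alpha}\jb y^{-\alpha}\int|\kappa_\xi(z)|\jb z^{-\alpha}\Omega(x,y,z)\,d\nu(z).$$
Set $\omega(x,y)=\jb y^{-2\alpha}\int v(z)^2\Omega(x,y,z)\,d\mu(z)$. By the Schwarz inequality,
$$|K_\xi(x,y)|^2\omega(x,y)^{-1}\lesssim\jb x^{-2\alpha}\int|\kappa_\xi(z)/v(z)|^2\,\Omega(x,y,z)\,d\nu(z).$$
Now \eqref{K1} follows from \eqref{hyp}.

Let $\theta>r/2-1$. Then $\iint\rho^{-\theta/(r/2-1)}\Omega\,d\mu(z)d\mu(y)\lesssim1$. H\"older's inequality for the measure $\Omega\,d\mu(z)d\mu(y)$ therefore gives \eqref{K2} with
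$$\pi(x,y)=\jb y^{-2\alpha}\rho(x,y)^\theta\int v(z)^r\,\Omega(x,y,z)\,d\mu(z).$$
It remains to choose $\theta$ and $\e$ so that a fixed multiple of $\pi$ is admissible. In one variable $\rho(x,y)\jb x\le2\jb{x-y}\jb y$. Hence, if $\alpha\ge0$,
\begin{equation}\label{rho}
\rho^{\theta+\e}\jb x^{2\alpha}\jb y^{-2\alpha}\lesssim\jb{x-y}^{\max(\theta+\e,2\alpha)}.
\end{equation}

In case (A) we can take $\theta+\e\le2\min_k\alpha_k$. The kernel $\pi$ is the integral against $v(z)^rd\nu(z)$, a measure of mass at most one, of tensor products of the one-dimensional kernels $\jb y^{-2\alpha}\rho^\theta\jb z^{-2\alpha}\Omega$. By \eqref{trade} we may replace $\jb z^{-2\alpha}$ by $\jb{x-y}^{-2\alpha}$. The first integral in \eqref{adm} is then at most $\int\Omega\,d\mu(y)$. By \eqref{rho}, the second is $\lesssim\int\Omega\,d\mu(x)$. Both are bounded uniformly in $z$.

In case (B) we can take $\theta+\e+1<r\min_k\sigma_k$. By \eqref{trade}, $\pi$ is dominated by a multiple of the tensor product of the kernels $\jb y^{-2\alpha_k}\rho^\theta\jb{x-y}^{-r\sigma_k}$. The first integral in \eqref{adm} is bounded because $\rho\le\jb{x-y}$. If $\alpha_k\ge0$, the second is bounded by \eqref{rho} and $r\sigma_k>Q_k$. If $\alpha_k<0$, it is bounded by $\rho\le\jb{x-y}$ and \eqref{vol}.
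\end{proof}

\begin{proof}[Proof of Proposition \ref{proL}]
Let $f\in C_c^\infty(X)$ with $\|f\|_p=1$. For $j\in\Z^d$ put $m_j=\phi_D(2^{-j}\cdot)m$ and $f_j=\tilde\Delta_jf$. Then $\TT_mf=\sum_j\tilde\Delta_j\TT_{m_j}f_j$ in $L^2$. By \eqref{LP} it suffices to prove
\begin{equation}\label{goal}
\Big\|\Big(\sum_j|\TT_{m_j}f_j|^2\Big)^{1/2}\Big\|_p\lesssim1,
\end{equation}
where from now on $j$ runs over an arbitrary finite set.

We first factor $f_j$. Write $f_j=P_jg_j$, where $g_j=\Delta_j^\zeta f$ and $\zeta=e^{\la^2}\tilde\phi$. The $g_j$ are bounded by \eqref{one}, and we may assume that they do not all vanish. Define
$$G=\Big(\sum_j|g_j|^2\Big)^{1/2},\qquad w=G^{2-p},\qquad h=(\MM w)^{1/2},\qquad h_j=P_jh.$$
The function $h$ is positive and bounded. Since $r>2$ and $(2-p)r/2=p$, we have $\|h\|_r^r\lesssim\|G\|_p^p\lesssim1$.

By \eqref{heat}, for a large constant $C$ at least half of the mass of the kernel $P_j(x,\cdot)$ lies in the box $\{z:|z_k-x_k|\le C2^{-j_k}\text{ for all }k\}$. For $z$ in this box, \eqref{heat} also gives $P_jw(x)\lesssim\MM w(z)$. Therefore $P_jw\lesssim h_j^2$. Put $F_j=f_j/h_j$. The Schwarz inequality gives $|f_j|^2\le P_jw\cdot P_j(|g_j|^2/w)$, where $0/0=0$. Hence
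\begin{equation}\label{factor}
f_j=h_jF_j,\qquad\sum_j\|F_j\|_2^2\lesssim\int G^p\,d\nu\lesssim1.
\end{equation}

By \eqref{expand} we have $\TT_{m_j}f_j=\sum_SU_j^S$, where
\begin{align*}
U_j^S(x)&=\int_{X_S}\delta_Sh_j(x,y_S)\,B_j(x,y_S)\,d\nu(y_S),\\
B_j(x,y_S)&=\int_{X_{S'}}K_{m_j}(x,y)F_j(y)\,d\nu(y').
\end{align*}
The double integral converges absolutely, since $h_j$ is bounded and $K_{m_j}(x,\cdot)\in L^2$.

Fix $S$. Take the kernels of Lemma \ref{lemK} for the index $j_S$, apply the dilation $[j_S]$, and call the results $K_{j_S,\xi}$, $\omega_{j_S}$ and $\Pi_{j_S}$. The estimates \eqref{K1} and \eqref{K2} are invariant under this dilation. By the Schwarz inequality $|U_j^S|\le V_jW_j$, where
\begin{align*}
V_j(x)^2&=\int|\delta_Sh_j(x,y_S)|^2\,\omega_{j_S}(x_S,y_S)\,d\nu(y_S),\\
W_j(x)^2&=\int|B_j(x,y_S)|^2\,\omega_{j_S}(x_S,y_S)^{-1}d\nu(y_S).
\end{align*}
Plancherel's theorem in $x'$ gives
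$$\int|B_j(x,y_S)|^2d\nu(x')\le\int|K_{j_S,\xi}(x_S,y_S)|^2\,|\HH_{S'}F_j(y_S,\xi)|^2d\nu(\xi).$$
So $\|W_j\|_2\lesssim\|F_j\|_2$, by \eqref{K1}.

Next, $\delta_Sh_j=P_{j'}\delta_SP_{j_S}h$, where $P_{j'}$ acts in $x'$. The operator $\sup_{j'}|P_{j'}\cdot|$ is bounded on $L^r(X_{S'})$. Using \eqref{K2}, then this bound, and then Lemma \ref{lemD} for each fixed $x'$, we get
\begin{align*}
\int\sup_jV_j^r\,d\nu&\lesssim\sum_{j_S}\iint\sup_{j'}|\delta_Sh_j(x,y_S)|^r\,\Pi_{j_S}(x_S,y_S)\,d\nu(x)d\nu(y_S)\\
&\lesssim\sum_{j_S}\iint|\delta_SP_{j_S}h(x,y_S)|^r\,\Pi_{j_S}(x_S,y_S)\,d\nu(x)d\nu(y_S)\lesssim\|h\|_r^r.
\end{align*}
Since $1/p=1/r+1/2$, H\"older's inequality and \eqref{factor} yield
$$\Big\|\Big(\sum_j|U_j^S|^2\Big)^{1/2}\Big\|_p\le\big\|\sup_jV_j\big\|_r\Big(\sum_j\|W_j\|_2^2\Big)^{1/2}\lesssim1.$$
Summing over $S$ we obtain \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thmH}}

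By Lemma \ref{lemH} we only have to consider the norm from $H^1$ to $L^1$. This norm is the same for all $m(t\cdot)$, $t>0$. Since $\alpha_k>0$, the functions $E_x$ are uniformly bounded. Moreover, $K_a(\cdot,y)=\HH(aE_y)$ is a constant multiple of the Hankel translate of $\HH a$ by $y$. The translation is a contraction on $L^1$, and its value at $x$ is an average over points $z$ with $z_k\ge|x_k-y_k|$; see \cite[Sections 1 and 2]{DPW}. Thus
\begin{equation}\label{transl}
\|K_a(\cdot,y)\jb{\cdot-y}^N\|_1\lesssim\|\jb\cdot^N\HH a\|_1,\qquad N\ge0.
\end{equation}
Recall also that $\HH$ preserves the Schwartz functions which are even in each variable.

\medskip\noindent\emph{Necessity.}
Let $P=\TT_{\chi_D(2\cdot)}$, and let $g\in L^2$ be supported in a unit cube $I$. Write $P=\TT_ae^{-L}$, with $a=e^{|\la|^2}\chi_D(2\cdot)$. From \eqref{heat} and \eqref{transl},
$$|Pg(x)|\lesssim\|g\|_1\,\nu(I)^{-1}(1+\operatorname{dist}(x,I))^{-N}.$$
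Also $\int(g-Pg)\,d\nu=0$, because $\chi_D(0)=1$. So $g-Pg$ is a multiple of a molecule \cite{CW}, and $\|g-Pg\|_{H^1}\lesssim\nu(I)^{1/2}\|g\|_2$.

Now let $f=\HH_S\chi_S\otimes F$, with $F$ supported in $I_R$. We sum the last estimate over a grid of unit cubes. The rapid decay of $\HH_S\chi_S$ and the Schwarz inequality give $\|f-Pf\|_{H^1}\lesssim\nu(I_R)^{1/2}\|F\|_2$. Since $\TT_m(f-Pf)=\HH(\psi_Sm\,\HH_{S'}F)$, Lemma \ref{lemN} shows that $\|\psi_Sm\|_{S,1}\lesssim\|\TT_m\|_{H^1\to L^1}$. The same applies to $m(t\cdot)$.

\medskip\noindent\emph{Sufficiency.}
Assume that the right side of \eqref{charH} is at most $1$. The case $S=\emptyset$ gives $|m|\le1$. As $\TT_m$ is bounded on $L^2$, it suffices to show that $\|\TT_mf\|_1\lesssim1$ for $L^2$-normalized atoms $f$. After a dilation we may assume that $f$ is supported in a unit cube $I=\prod I_k$, that $\int f\,d\nu=0$, and that $\|f\|_2\le\nu(I)^{-1/2}$.

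Note that $\psi_D=\chi_D-\chi_D(2\cdot)$. For $i\in\Z$ put $m_i=\psi_D(2^{-i}\cdot)m$. Then $\|\HH m_i\|_1\le1$ and
$$m=\sum_{i<0}m_i+m^\infty,\qquad m^\infty=(1-\chi_D(2\cdot))m.$$
With $a=e^{|\la|^2}\chi_D(\cdot/2)$ we have $\TT_{m_i}=\TT_{m_i}\TT_{a(2^{-i}\cdot)}\exp(-4^{-i}L)$. By \eqref{transl}, \eqref{heat} and the cancellation of $f$,
$$\|\TT_{m_i}f\|_1\lesssim\|\exp(-4^{-i}L)f\|_1\lesssim2^i.$$
So only $m^\infty$ remains.

Let $I_k^*$ be the set of points of $(0,\infty)$ within distance $1$ of $I_k$. We partition $X$ into the sets
$$Y_S=\prod_{k\in S}\big((0,\infty)\setminus I_k^*\big)\times\prod_{k\in S'}I_k^*.$$
On $Y_\emptyset$ the Schwarz inequality and $|m|\le1$ suffice. Fix $S\neq\emptyset$. Put $\zeta_0=\chi$ and $\zeta_i=\phi(2^{-i}\cdot)$ for $i\ge1$. The functions $\zeta_j(\la)=\prod_{k\in S}\zeta_{j_k}(\la_k)$, with all $j_k\ge0$, sum to $1$. For $J=1+\max_kj_k$ we have $\zeta_jm^\infty=\zeta_ja_J$, where
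$$a_J=\chi_S(2^{-J}\cdot)m^\infty=\psi_S(2^{-J}\cdot)m+\sum_{i=0}^{J-1}m_i.$$
The norm $\|\cdot\|_{S,1}$ is dilation invariant, and
$$\|m_i\|_{S,1}\le\big\|\sup_\xi|\HH_S[m_i(\cdot,\xi)]|\big\|_1\lesssim\|\HH m_i\|_1.$$
Hence $\|a_J\|_{S,1}\lesssim J\le\prod_k(1+j_k)$. Let $\kappa_\xi=\HH_S[a_J(\cdot,\xi)]$ and, for $y,z\in X_S$,
$$\Phi(y,z)=\Big(\int|\kappa_\xi(z)|^2|\HH_{S'}f(y,\xi)|^2d\nu(\xi)\Big)^{1/2}.$$
Lemma \ref{lemM} and the Schwarz inequality give
\begin{equation}\label{Phi}
\int\Phi(y,z)\,d\nu(z)\lesssim\|f(y,\cdot)\|_2\prod_{k\in S}(1+j_k).
\end{equation}

Put $\Gamma_j(x,y,z)=\int_{X_S}\zeta_jE_xE_yE_z\,d\nu$. By Plancherel's theorem and Minkowski's inequality, for $x\in X_S$,
\begin{equation}\label{mink}
\|\TT_{\zeta_jm^\infty}f(x,\cdot)\|_{L^2(X_{S'})}\le\iint|\Gamma_j(x,y,z)|\,\Phi(y,z)\,d\nu(z)d\nu(y).
\end{equation}
The kernel $\Gamma_j$ is a product of one-dimensional kernels. We claim that these satisfy
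\begin{equation}\label{far}
\sup_z\int_{|x-y|>1}|\Gamma_i(x,y,z)|\,d\nu(x)\lesssim2^{-i\alpha}+\jb{2^iy}^{-\alpha},\qquad i\ge0.
\end{equation}
For $i=0$ apply \eqref{transl} twice. For $i\ge1$ multiply $x,y,z$ by $2^i$. In the new variables, \eqref{three} and \eqref{trade} bound the integral by a multiple of
$$\int_{|x-y|>2^i}\Big(\frac{\jb x}{\jb y\jb{x-y}}\Big)^\alpha\Omega(x,y,z)\,d\mu(x)\lesssim2^{-i\alpha}+\jb y^{-\alpha}.$$
This proves \eqref{far}.

Since $\alpha>0$, we have $\sum_{i\ge0}(1+i)(2^{-i\alpha}+\jb{2^iy}^{-\alpha})\lesssim\log^2(2+1/y)$. The norm of this function in $L^2(I_k)$ is $\lesssim\nu(I_k)^{1/2}$. Combining the Schwarz inequality in $x'$ with \eqref{Phi}, \eqref{mink} and \eqref{far}, and summing over $j$, we conclude that
\begin{align*}
\|\TT_{m^\infty}f\|_{L^1(Y_S)}&\lesssim\prod_{k\in S'}\nu(I_k)^{1/2}\int_{X_S}\|f(y,\cdot)\|_2\prod_{k\in S}\log^2(2+1/y_k)\,d\nu(y)\\
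&\lesssim\nu(I)^{1/2}\|f\|_2\le1.
\end{align*}
The proof is complete. \qed

\section{Proofs of Theorem \ref{thmS}, Corollary \ref{corB} and Remark \ref{rem}}

\begin{proof}[Proof of Theorem \ref{thmS}]
By duality we may assume that $p\le2$.

\emph{Sufficiency.} Part (ii) follows from Proposition \ref{proCZ} and Lemma \ref{lemH}. The case $p=2$ is the Sobolev embedding. Let $1<p<2$ and $\beta>\beta(p)$. We may take $m$ continuous, since $\beta>d/2$. Fix $S$, $t\in X_S$ and $\xi\in X_{S'}$. For $\la_S$ in the support of $\phi_S$, the number $|(t\la_S,\xi)|^2$ is comparable to $\tau=|t|^2+|\xi|^2$. So, with a fixed cut-off $\eta_1\in C_c^\infty(\R^d\setminus\{0\})$ and $b=\eta_1n(\tau\cdot)$,
\begin{equation}\label{slice}
\phi_S\,m(t\la_S,\xi)=\phi_S\,b\big((c_k\la_k^2)_{k\in S},(c_k)_{k\in S'}\big),\qquad0<c_k\le1.
\end{equation}
For any $b$, let $\kappa[b]$ be the transform $\HH_S$ of the right side. Suppose that all $\sigma_k>1/2$. We use Lemma \ref{lemW}(i) for $k\in S$, and the boundedness of point evaluations on $W_2^{\sigma_k}(\R)$ for $k\in S'$. The tensor product of these estimates is
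\begin{equation}\label{tensor}
\Big\|\kappa[b](z)\prod_{k\in S}\jb{z_k}^{\sigma_k}\Big\|_{L^2(X_S)}\lesssim\|b\|_{W_2^{|\sigma|}}.
\end{equation}
Choose $\sigma_k>\max(1/2,Q_k/r)$ with $|\sigma|=\beta$, and apply Proposition \ref{proL}(B).

\emph{Necessity.} It suffices to disprove the estimates for $\beta=\beta(p)$, where $p=1$ in part (ii). Let
$$S=\{k:Q_k/r>1/2\},\qquad Q_S=\sum_{k\in S}Q_k,\qquad\gamma=Q_S/r,$$
so that $\beta=\gamma+|S'|/2$.

Suppose that $S=\emptyset$. Each operator norm $A$ in the theorem satisfies $\|m\|_\infty\lesssim A$. For $L^p$ this follows by duality and interpolation. In part (ii) it follows from $\|m\|_\infty\le\|\TT_m\|_{L^{4/3}\to L^{4/3}}\lesssim A^{1/2}\|m\|_\infty^{1/2}$. But the norm of $W_2^{d/2}$ does not control the supremum of test functions supported in a fixed ball. So the estimates fail.

Now let $S\ne\emptyset$, which forces $p<2$. Take a Schwartz function $\vartheta$ on $\R$ equal to $e^{-u}$ for $u\ge0$. For $R\ge1$ put
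$$n_R(u)=\prod_{k\in S}e^{-iRu_k}\vartheta(u_k)\prod_{k\in S'}\vartheta(Ru_k).$$
The derivatives of $\eta\,n_R(t\cdot)$ up to an integer order $s$ are bounded by a multiple of $(1+tR)^s(1+t)^{-M}\prod_{k\in S'}\jb{tRu_k}^{-1}$, for any $M$. Integration and interpolation give
\begin{equation}\label{nR}
\|\eta\,n_R(t\cdot)\|_{W_2^s}\lesssim(1+tR)^{s-|S'|/2}(1+t)^{-M},\qquad s\ge0.
\end{equation}
For $\operatorname{Re}z>0$ let
$$G_z(x_S)=\HH_S(e^{-z|\cdot|^2})(x_S)=(2z)^{-Q_S/2}e^{-|x_S|^2/4z},$$
and let $G_z'$ be the corresponding function on $X_{S'}$. Below, $N$ is large and $R$ runs over $2^{N+1},\dots,2^{2N}$.

Take $n=\sum_R\pm R^{-\gamma}n_R$. Use \eqref{nR} with $s=\beta\pm\gamma/2$. It shows that the $l$-th Euclidean Littlewood--Paley piece of $R^{-\gamma}\eta\,n_R(t\cdot)$ has $L^2$ norm $\lesssim2^{-l\beta}\min(R/2^l,2^l/R)^{\gamma/2}$. Hence
\begin{equation}\label{upper}
\sup_t\|\eta\,n(t\cdot)\|_{B^\beta_{2,q}}\lesssim N^{1/q}\quad(1\le q\le\infty),\qquad\text{and so}\qquad M_\beta(n)\lesssim N^{1/2}.
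\end{equation}
Let $f=(G_1-G_2)\otimes G_\tau'$. If $p>1$ we take $\tau=4^N$. If $p=1$ we take $\tau=1$, and then $f$ is a fixed element of $H^1$. In both cases $\|G'_{R+\tau}\|_p\approx\|f\|_p$, and
$$\TT_mf=\sum_R\pm R^{-\gamma}(G_{2+iR}-G_{3+iR})\otimes G'_{R+\tau}.$$
On the shell $R\le|x_S|<2R$ we have $|G_{2+iR}|-|G_{3+iR}|\gtrsim R^{-Q_S/2}$. These shells are disjoint, and $\gamma+Q_S/2=Q_S/p$. Averaging over the signs, we find a choice for which
\begin{equation}\label{lower}
\|\TT_mf\|_p\gtrsim N^{1/p}\|f\|_p.
\end{equation}
Together with \eqref{upper}, this disproves the estimates on $L^p$ and $H^1$.

For the weak type we have $\gamma=Q_S/2$, and we take $n=\sum_R\pm R^{-\gamma}n_R(R^{-2}\cdot)$. By \eqref{nR},
\begin{equation}\label{weak}
M_\beta(n)\lesssim\sup_t\sum_R(R^{-1}+tR^{-2})^\gamma(1+tR^{-2})^{-M}\lesssim1.
\end{equation}
Let $f=G_\e\otimes G_1'$ with $\e=16^{-N}$. Then $\|f\|_1\approx1$ and
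$$\TT_mf=\sum_R\pm R^{-\gamma}G_{\e+R^{-2}+i/R}\otimes G'_{1+1/R}.$$
Each of these $N$ terms has modulus $\gtrsim1$ for $|x|<1$. By Khintchine's inequality, $\int_{|x|<1}|\TT_mf|^{1/2}d\nu\gtrsim N^{1/4}$ for some choice of signs. Kolmogorov's inequality then gives $\|\TT_mf\|_{L^{1,\infty}}\gtrsim N^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Put $\sigma_k^0=Q_k/r$, which exceeds $1/2$. First let $p>1$. We check the conditions of Theorem \ref{thmL}, using \eqref{slice}.

If $S\ne D$, choose $\sigma_k$ slightly larger than $\sigma_k^0$ for $k\in S$, and $\sigma_k\in(1/2,\sigma_k^0)$ for $k\in S'$, so that $|\sigma|<Q/r$. Then $B^{Q/r}_{2,p}\subset W_2^{|\sigma|}$ and $\prod_{k\in S}\jb{z_k}^{-\sigma_k}\in L^r(X_S)$. So \eqref{tensor} and H\"older's inequality give the condition for $S$.

If $S=D$, let $b=\sum_{l\ge0}b_l$ be the Euclidean Littlewood--Paley decomposition. For integers $i_k\ge0$ let $Z_i=\{z:2^{i_k}\le\jb{z_k}<2^{i_k+1}\text{ for all }k\}$. Then $\nu(Z_i)^{1/r}\approx\prod_k2^{i_k\sigma_k^0}$. Use H\"older's inequality and \eqref{tensor}, with $\sigma_k=\sigma_k^0-\e\operatorname{sgn}(l-i_k)$ and $\e$ small. We get
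$$\|\kappa[b_l]\|_{L^p(Z_i)}\lesssim2^{lQ/r}\|b_l\|_{L^2(\R^d)}\prod_k2^{-\e|l-i_k|}.$$
Schur's test gives $\|\kappa[b]\|_p\lesssim\|b\|_{B^{Q/r}_{2,p}}$.

For $p=1$ we use Theorem \ref{thmH}. On the support of $\psi_S(\cdot,\xi)$ we have $|(\la_S,\xi)|\approx1+|\xi|$. So $\psi_S(\la_S,\xi)m(t\la_S,t\xi)$ has the form of the right side of \eqref{slice}, with $\chi_S$ in place of $\phi_S$, and with $\eta_1$ ranging over a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. By Lemma \ref{lemW}(iii), \eqref{tensor} remains true when $\sigma_k$ is close to $\sigma_k^0$ for $k\in S$. The argument above therefore applies unchanged.

The failure for $q>p$ follows from \eqref{upper} and \eqref{lower}. By interpolation, \eqref{nR} also holds for $B^s_{2,1}$, $s>0$. Hence \eqref{weak} holds for $B^\beta_{2,1}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}]
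(a) Let $z_l=2^{N+l}$ and
$$a_l(\la_1)=z_l^{-2\alpha_1/r}e^{iz_l\la_1}\phi(\la_1),\qquad m(\la)=\sum_{l=1}^Na_l(\la_1)\phi(8^{-l}\la_2).$$
At most two terms contribute to any $\phi_D\,m(t\cdot)$. So, by \eqref{one}, the quantities in \eqref{charL} with $S=\emptyset$ and $S=D$ are bounded independently of $N$. By \eqref{one} and Plancherel's theorem, $\HH_{\{1\}}(\phi a_l)$ has $L^p$ norm $\gtrsim1$ on an interval $|x_1-z_l|\le C$. For large $N$ these intervals are disjoint. Take $c_l=N^{-1/2}$ and points $\xi_l$ with $\la_2$-coordinate $8^l$. This gives $\|\phi_{\{1\}}m\|_{\{1\},p}\gtrsim N^{1/r}$, and hence $\|\TT_m\|_{L^p\to L^p}\gtrsim N^{1/r}$.

(b) There is $k$ with $Q_k\le r/2$, that is, $2\alpha_k/r\le1/p'$. Let $m(\la)=a(\la_k)$ with $a\in C_c^\infty(1/2,3)$. By \eqref{one} and Parseval's formula, the right side of \eqref{charL} is
$$\lesssim\|a\|_\infty+\|\jb u^{1/p'}\FF a\|_{L^p(\R)}.$$
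Put $b_M=M^{-1}\sum_{i=M+1}^{2M}\chi(2^i|\cdot|)$. Then $b_M(0)=1$ and
$$|\FF b_M(u)|\lesssim M^{-1}\min(2^{-M},|u|^{-1},4^Mu^{-2}),$$
so $\|\jb u^{1/p'}\FF b_M\|_{L^p(\R)}\lesssim M^{-1/p'}$. Take $a=\sum_{l=1}^N\pm b_M(\cdot-1-l/N)$, with $M$ large in terms of $N$. Then the right side of \eqref{charL} is $O(1)$.

On the other hand, apply $\TT_a$ to the sum $\sum_le_{1+l/N}$ of the one-dimensional functions from Lemma \ref{lemN}, and let $R\to\infty$. By \eqref{packet}, for suitable signs,
$$\|\TT_m\|_{L^p\to L^p}\ge\frac{\|\sum_l\pm e^{ilx}\|_{L^p(0,2\pi)}}{\|\sum_le^{ilx}\|_{L^p(0,2\pi)}}\gtrsim N^{1/2-1/p'},$$
where the norms in the quotient are taken with Lebesgue measure. This is unbounded as $N\to\infty$.
\end{proof}

\end{document}
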